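# Equilibrium selection by partial transparency

Claude

*Autonomous unpublished manuscript*

## Abstract

Folk theorems for mutually transparent agents show that cooperation is one equilibrium among many. We show that partial transparency can make it the only one. We work in the diff meta games of Oesterheld et al. (2023), where principals submit policies and each policy observes one number computed from the submissions. Take any number of players, any class of games in which no two players have the same preferences, and any rule that assigns to each game an outcome above everyone's minimax payoff. Assume these conditions hold with uniform margins and that principals explore with a small positive probability. We construct one signal for the whole class under which iterated strict dominance approximately selects the rule's outcome, for example the Nash bargaining solution. The signal does not know which game is played, and it uses neither payments nor enforcement. Alternating best responses and projected gradient ascent reach the selected outcome from every initialization. For symmetric two-player games, a simpler payoff-independent signal makes all equilibria in undominated policies exactly fair and Pareto-optimal. We also prove that a noisy distance between policies cannot give such guarantees.

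## 1 Introduction

Agents that can inspect one another's programs can cooperate in the one-shot Prisoner's Dilemma. They can also sustain every other individually rational outcome (Tennenholtz, 2004; Kalai et al., 2010). Transparency therefore leaves their designers with a hard coordination problem, and there is little reason to expect independently trained agents to solve it.

Oesterheld et al. (2023) propose revealing less. In their *diff meta games*, each policy sees a single number, typically a noisy distance to the other policy. They hope that this narrows down the equilibria and makes cooperation learnable. Their results leave three gaps.

1. Their folk theorem supports a desired outcome in *some* equilibrium and does not exclude bad ones.
2. Their uniqueness theorem concerns only the Pareto-best equilibria of symmetric, additively decomposable games. They ask whether specific, symmetric, Pareto-optimal outcomes can be expected more generally.
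3. In their experiments, best response learning from a random start ends in defection. With special pretraining it ends in partial cooperation.

**Contributions.** In Section 3 we show that distances cannot close these gaps. There is a three-action social dilemma in which a fully uncooperative equilibrium persists for every pseudometric on policies, every symmetric unimodal noise density, and every small perturbation of play. The obstacle is the triangle inequality.

In Section 4 we give a diff function that is symmetric and minimized by copies, in the sense of Oesterheld et al., and that depends only on the action set. In *every* symmetric two-player game, *every* equilibrium in undominated policies then gives both players half of the maximal welfare.

Section 5 contains our main result, a folk theorem with uniqueness for general $n$-player games. One diff function serves a whole class of games. In each of them, only approximately the prescribed outcome survives iterated elimination of strictly dominated policies. The only perturbation needed is that principals occasionally submit a uniformly random policy. No cooperative types are assumed.

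In Section 6 we prove that ordinary selfish learning finds this outcome in finitely many steps from any starting point.

The signal of Section 5 is computed by a mediator, one of the interpretations that Oesterheld et al. suggest. It satisfies their definition of a diff function, but it is not an intuitive measure of similarity. Section 3 explains why some departure from distances is necessary.

## 2 Background

**Games.** There are $n\ge2$ players with finite action sets $A_i$, where $|A_i|\ge2$. Let $A=\prod_iA_i$ and $N=|A|$. A game is a tuple $u$ of functions $u_i\colon A\to\mathbb R$, extended linearly to *outcomes* $x\in\Delta(A)$. It is *normalized* if each $u_i$ has minimum $0$ and maximum $1$. We write $\omega$ and $\omega_{-i}$ for the uniform distributions on $A$ and $A_{-i}$. Distances between outcomes are in total variation. Player $i$'s minimax payoff is
$$m_i(u)=\min_{p\in\Delta(A_{-i})}\max_{a_i}u_i(a_i,p).$$
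By the minimax theorem, she has a mixed strategy that guarantees it.

**Diff meta games.** We use the definition of Oesterheld et al. (2023), extended to $n$ players. Each *principal* $i$ submits a measurable *policy* $\pi_i\colon\mathbb R\to\Delta(A_i)$. A *diff function* maps the profile $\pi$ to a random vector of signals $(y_1,\dots,y_n)$. Given the signals, the actions are drawn independently from the $\pi_i(y_i)$. All policies are allowed, including constant ones, so a principal can always ignore her signal.

For two players with the same actions, a diff function is *symmetric* if its distribution is unchanged by swapping the two policies and also by swapping the two signals. It is *minimized by copies* if the signal at $(\pi,\pi)$ is stochastically no larger than at any $(\pi,\pi')$.

**Caution and errors.** Constant policies that play a Nash equilibrium of $u$ form a Nash equilibrium under every diff function. Any selection result therefore needs a refinement or a perturbation. As a refinement, we consider *undominated* policies, meaning those that are not weakly dominated.

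As a perturbation, we suppose that principal $i$'s intended policy is replaced, with probability $e_i$, by a draw from a fixed distribution. Errors are independent across principals, and the diff function sees only the resulting policies. A *random table* is a policy whose values at the integers are independent, uniformly random pure actions.

**Definition 1.** In an *$(\epsilon,q)$-error model*, $\sum_ie_i\le q$, and each principal's errors include a draw of a random table with probability at least $\epsilon$. The remaining errors are arbitrary.

For example, $\epsilon$-greedy exploration over tables is an $(\epsilon,n\epsilon)$-error model. We write $W_i$ for the expected payoff as a function of the intended policies. The outcome that a profile *plays* is the one obtained when nobody errs. A *round of elimination* removes every policy that does strictly worse than some other policy against all remaining opponent profiles.

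## 3 An impossibility theorem for distances

**Example 1.** Fix $G>1$. Two players choose among $C$, $D$ and $S$, and the effects of their actions add up. Cooperating ($C$) gives $G$ to the opponent. Defecting ($D$) gives $1$ to oneself. Spite ($S$) gives $1$ to oneself and $-1$ to the opponent.

This game is symmetric and additively decomposable, so it lies in the class covered by the uniqueness theorem of Oesterheld et al.

**Theorem 1.** *In Example 1, let $y_i=d(\pi_1,\pi_2)+Z_i$. Here $d$ is any pseudometric, and $Z_1,Z_2$ have the same density, symmetric and unimodal about $c$. Let $\pi^\circ$ play $D$ at signals $y\le c$ and $S$ otherwise. Then $(\pi^\circ,\pi^\circ)$ is a Nash equilibrium in undominated policies. It remains a Nash equilibrium under arbitrary errors with $e_1,e_2\le1/(2G+3)$.*

The proof is in Appendix A. By the triangle inequality, no policy can detect a departure from $\pi^\circ$ much better than $\pi^\circ$ itself can. Rare cooperative opponents therefore cannot reward a departure by as much as $\pi^\circ$ punishes it. Without the triangle inequality, the conclusion reverses.

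**Proposition 2.** *In any two-player game, let $x$ be a Pareto-optimal outcome with $u_i(x)>m_i(u)$ for both $i$. Let $Z$ be uniform on $[0,1)$. There is a function $d$ with values in $\{0,1,2\}$ such that, under $y_1=y_2=d(\pi_1,\pi_2)+Z$, Nash equilibria in undominated policies exist and all have payoffs $u(x)$. For Example 1 and $x=(C,C)$, this $d$ is symmetric and vanishes on copies.*

## 4 A uniqueness theorem for all symmetric games

The signal of Proposition 2 is tailored to one game. For symmetric games, no knowledge of the payoffs is needed.

**Theorem 3.** *For every action set $A_1=A_2$ there is a diff function, symmetric and minimized by copies, with the following property. In every symmetric two-player game on these actions, mixed Nash equilibria in undominated policies exist, and in all of them both players receive*
$$v^*=\max_{a\in A}\tfrac12\big(u_1(a)+u_2(a)\big).$$

The proof is in Appendix B. The signal lets a principal submit a *mirror*, which makes the outcome symmetric and lets the opponent choose which symmetric outcome it is. Every undominated policy makes this choice optimally, because doing so costs nothing against other opponents. Each principal can then secure $v^*$ with a mirror. In particular, the signal removes the inefficient equilibria of the Stag Hunt and the unfair equilibria of Chicken.

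## 5 A folk theorem with uniqueness

### 5.1 Statement

**Theorem 4.** *Let $\mathcal U$ be a set of normalized games on $A$ and let $f\colon\mathcal U\to\Delta(A)$. Suppose there are $\zeta,\gamma>0$ such that, for all $u\in\mathcal U$ and $i\ne j$,*
$$\|u_i-u_j\|_\infty\ge\zeta\qquad\text{and}\qquad u_i(f(u))\ge m_i(u)+\gamma .$$
*Then for all $\delta,\epsilon\in(0,1)$ there are an integer $M$ and a diff function with signals in $\{0,\dots,\lceil N\ln 2N\rceil\}$ such that the following holds for every $u\in\mathcal U$ and every $(\epsilon,\gamma/16)$-error model.*

1. *The meta game has a mixed Nash equilibrium. Every profile that survives $M+2$ rounds of elimination plays an outcome within $\delta$ of*
$$\operatorname{conv}\{f(u'):u'\in\mathcal U,\ \|u'-u\|_\infty\le\delta\}.$$
2. *If $\mathcal U$ is finite, the diff function can be chosen so that all surviving profiles are Nash equilibria and play the same outcome, which is within $\delta$ of $f(u)$.*

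Correlated equilibria, and hence mixed Nash equilibria, use only surviving policies. Part 1 therefore describes all of them. Taking $f$ to be the bargaining solution of Nash (1950) gives the following.

**Corollary 5.** *For all $A$ and all $\zeta,\theta,\epsilon\in(0,1)$ there is one diff function with the following property. Take any normalized game with $\|u_i-u_j\|_\infty\ge\zeta$ for $i\ne j$, any $(\epsilon,\theta/(32n))$-error model, and any correlated equilibrium of the meta game. Then no outcome improves every player's payoff by $\theta$ or more. If some outcome exceeds all minimax payoffs by at least $\theta/2$, the equilibrium payoffs are within $\theta$ of the Nash bargaining payoffs with disagreement point $m(u)$.*

Each kind of hypothesis in Theorem 4 is needed. Without errors, all equilibria of the base game survive. A constant policy secures $m_i(u)-e_i$, so outcomes substantially below minimax cannot be selected. If two players have $u_1=u_2$, then on any finite policy sets containing the constant pure policies, a maximizer of the common payoff is an equilibrium. An inefficient outcome cannot be selected in that case.

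### 5.2 The construction

The mediator reads a message from each policy and sends signals at which the policies take the actions it wants. It can do this only if the policies allow it.

The argument has three stages. First, random tables can be steered by accident. The mediator uses them to reward principals who let themselves be steered in a very rare *audit*. Second, audits supply small rewards and fines. Third, these are leveraged into control over the whole outcome, one small share at a time. The third stage adapts the technique of Abreu and Matsushima (1992).

**Menus.** A *menu* is a finite list $T$ of outcomes, together with a *plan* for each $t\in T^n$. The plan consists of an outcome $x^t$ and punishments $p^{t,i}\in\Delta(A_{-i})$ for all $i$. Fix $\xi\in(0,1]$.

**Definition 2.** The menu *resolves* $u$ at $t^*\in T^n$ if, for every $i$:

- **(R1)** $u_i(t_i^*)$ exceeds by at least $\xi$ both $\max_{a_i}u_i(a_i,\omega_{-i})$ and the value to $i$ of every other item of $T$;
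- **(R2)** $t_i^*\ne t_j^*$ for all $j\ne i$;
- **(R3)** $u_i(x^{t^*})\ge\max_{a_i}u_i(a_i,p^{t^*,i})+\gamma/2$.

Set $K=\lceil N\ln2N\rceil$ and
$$\rho=\frac{\gamma}{16},\qquad \beta=\min\Big\{\frac\delta2,\ \frac{\gamma\xi}{32n}\Big(\frac\epsilon4\Big)^{n-1}\Big\},\qquad M=\Big\lceil\frac{8n^2N}{\beta\xi^2}\Big\rceil. \tag{1}$$

**Codes.** A policy is *steerable* if it plays each pure action at some signal in $\{1,\dots,K\}$. To *steer* it to an action is to send the least such signal. A policy's *fallback* is $\pi_i(0)$. Its *code* consists of $M+2$ *fields*, in this order:

- a *pick* $t_i\in T\cup\{\bot\}$;
- a *guess* $s_i\in T^n$;
- *votes* $r_{i,1},\dots,r_{i,M}\in T^n\cup\{\mathrm{pass},\mathrm{out}\}$.

The code of a steerable policy is read from its values at integers above $K$. A position carries the bit $1$ if the policy plays a designated pure action there, and $0$ otherwise. Each field has its own finite block of positions and a fixed map from bit strings onto its possible values. For votes, every string that starts with $0$ means pass. A policy that is not steerable has pick $\bot$, a fixed arbitrary guess, and all votes out.

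Every combination of code and fallback is realized by a steerable policy. A random table is steerable with probability at least $1-Ne^{-K/N}\ge\frac12$. It therefore passes in any given vote with probability at least $\frac14$.

**The voting rule** for slot $\ell$ uses only the votes $r_{1,\ell},\dots,r_{n,\ell}$.

- If all votes equal the same $t\in T^n$, steer all players to a draw from $x^t$.
- Otherwise, for each $k$ such that the other $n-1$ players vote for the same $t\in T^n$, steer those players to a draw from $p^{t,k}$. Send $0$ to each remaining player who voted out. Steer every other remaining player to a uniformly random action.

All these draws are independent. The rule is well defined: for $n\ge3$ there is at most one such $k$, and for $n=2$ the two possible groups are disjoint.

**The diff function.** Draw a slot $\ell\in\{1,\dots,M\}$ uniformly, and independently draw one of three modes.

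- *Gift*, with probability $\rho$. Draw a player $k$ uniformly. If $t_k\ne\bot$ and all other players pass in slot $\ell$, steer all players to a draw from $t_k$.
- *Audit*, with probability $\beta$. If no pick is $\bot$, steer all players to a draw from the outcome (2) below.
- *Ordinary*, with the remaining probability. Apply the voting rule for slot $\ell$.

If the condition of a gift or audit fails, apply the voting rule for slot $\ell$ instead.

To define the audit, let $t$ be the profile of picks. Let $\tau_j$ be the first slot in which $j$'s vote differs from her own guess, or $M+1$ if there is none. Let $F$ be the set of players with minimal $\tau_j$, and let $\bar t_F$ be the average of their picks. Then
$$x^{\mathrm{aud}}=\omega+\frac1N\Big[\frac1{2n}\sum_{j:\,s_j=t}(t_j-\omega)-\frac{\xi}{4n}(\bar t_F-\omega)\Big]. \tag{2}$$
The entries of the bracket sum to $0$ and have absolute value below $1$, so (2) is a distribution. It moves toward the picks of those who guess correctly and away from the picks of those who first contradict their own guesses.

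Only steerable policies are ever steered. Hence the outcome depends on the policies only through their codes and fallbacks.

### 5.3 Why it works

Suppose the menu resolves $u$ at $t^*$. The *correct* pick for $i$ is $t_i^*$, and the correct value of every guess and vote is $t^*$. To *correct* a field is to switch to a policy in which that field is correct and all other fields and the fallback are unchanged.

**Lemma 6.** *Suppose the menu resolves $u$, and fix an $(\epsilon,\gamma/16)$-error model. Suppose the first $k-1$ fields of every intended policy are correct and principal $i$'s $k$-th field is not. Then correcting that field raises $W_i$ by at least $\gamma/(4M)$.*

A single menu cannot in general resolve a continuum of games, because some players will be indifferent between two items. We use many slightly different menus, of which only a few have near-ties in any given game.

**Lemma 7.** *Under the hypotheses of Theorem 4, there are $\xi>0$ and $H$ menus such that each $u\in\mathcal U$ is resolved by at least $(1-\delta/2)H$ of them. Whenever a menu resolves $u$ at $t^*$, we have $x^{t^*}=f(u')$ for some $u'\in\mathcal U$ with $\|u'-u\|_\infty\le\delta$. If $\mathcal U$ is finite, one can take $H=1$ and $u'=u$.*

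The diff function of Theorem 4 draws one of these $H$ menus uniformly and runs the construction above. Each menu has its own fields, stored in disjoint blocks. Appendix C proves both lemmas, the theorem and its corollary.

## 6 Learning the selected outcome

Call a profile *settled* if all fields are correct for every menu that resolves $u$. The proof of Theorem 4 shows that settled profiles play the outcomes described there.

We consider two learning rules. In *alternating best response learning*, the principals take turns switching to an exact best response, and a round gives each of them one turn.

In *projected gradient ascent*, each principal keeps a fallback and a probability vector for each field. She samples the fields independently to obtain a steerable policy. In each step, all principals add $\alpha$ times the gradient of their own expected payoff to each vector and take the Euclidean projection back onto its simplex.

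**Theorem 8.** *In the setting of Theorem 4, the following hold from every initialization.*

1. *Alternating best response learning is settled from the end of round $M+2$ on, however ties are broken.*
2. *For every $\alpha>0$, projected gradient ascent puts probability $1$ on settled profiles from step $(M+2)\lceil 8MH/(\alpha\gamma)\rceil$ on.*

*If the games in $\mathcal U$ are normalizations of games with payoffs in $\{0,\dots,B\}$, one can take $H=1$ and $M$ polynomial in $N$, $B$, $1/\gamma$, $1/\delta$ and $(4/\epsilon)^{n-1}$.*

The proof is in Appendix D. Each learner optimizes only her own payoff, and the mediator is told no payoffs. Thus the learners can reach, for example, the Nash bargaining solution although nobody is given the full game. The bounds count learning steps. The number of values of a field can be exponential in $N$.

## 7 Related work

**Program equilibrium and similarity.** The folk theorems of Tennenholtz (2004), Kalai et al. (2010) and Oesterheld et al. (2023) establish that cooperative equilibria exist, as does the theorem of Tewolde et al. (2026) on cooperation mechanisms. Kundu et al. (2026) obtain approximate efficiency in symmetric games with a different solution concept, in which a deviator expects similar agents to deviate too. Todorov et al. (2026) give local conditions for gradient ascent to move toward cooperation in parametric $2\times2$ games. Our deviations are unilateral and our convergence results are global.

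The mirror in Theorem 3 descends from metagames (Howard, 1971), price matching (Salop, 1986) and imitating programs (Oesterheld, 2019). Its proof uses a stationary distribution in the manner of Hart and Schmeidler (1989).

**Mediators and commitment protocols.** Monderer and Tennenholtz (2009) and McAleer et al. (2021) study mediators to which players may delegate. Monderer and Tennenholtz (2004) and Zhang et al. (2023) select equilibria by offering payments.

Kalai et al. (2010) raise the goal of commitment devices that yield only efficient outcomes. Arieli et al. (2017) achieve efficiency in subgame-perfect equilibrium through sequential commitments for two players, and show that their approach fails for four. A preliminary paper of Xiong (2018) reports that a suitably designed commitment protocol can always achieve efficiency. The idea that designed commitment can force efficiency is therefore not ours. To our knowledge, what is new is selection of an arbitrary strictly individually rational rule, in one simultaneous move, by strict dominance, without payments or knowledge of the game.

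**Implementation and contagion.** Eliciting preferences by lotteries, splitting the outcome over many reports, and fining the first deviator are all due to Abreu and Matsushima (1992). Their designer controls the outcome and can levy fines. Ours starts with neither power, and any set of players may ignore it and play the base game. Using differences in preferences in place of fines follows Abreu et al. (1994). Our menus are built from the spherical scoring rule.

Rare types drive selection in Aumann and Sorin (1989) and Kajii and Morris (1997). The latter show that some equilibria, such as defection in the Prisoner's Dilemma, withstand all rare perturbations of information about payoffs. Theorem 4 escapes this because its signals depend on the chosen policies.

## 8 Conclusion and future work

A well-chosen signal about policies can determine which outcome rational or learning agents reach, while a noisy distance in general cannot.

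Several questions remain. Our general mediator reads large tables exactly and relies on very small incentives, so the convergence bounds are far from practical. We do not know whether a signal estimated from a few queries to a neural network can do the same job. It would also be valuable to cover teams of players with identical preferences, and to find out whether the exact guarantee of Theorem 3 extends to more players.

## Appendix A. Proofs for Section 3

**Proof of Theorem 1.** Let $Z$ have the common noise density, and put $\varphi(r)=P(c-r<Z\le c)$. Symmetry and unimodality imply that the laws of $Z+s$ and $Z+s'$ are at distance $2\varphi(|s-s'|/2)$.

Consider a deviation from $\pi^\circ$ to $\pi$, and let $r=d(\pi,\pi^\circ)$. The contribution of the deviator's own action cannot rise, since $\pi^\circ$ always collects $1$.

If the opponent is $\pi^\circ$, its probability of playing $S$ rises by $\varphi(r)$. If the opponent is any $\pi'$, then $|d(\pi,\pi')-d(\pi^\circ,\pi')|\le r$, so the law of its signal moves by at most $2\varphi(r)$. Its contribution lies in $[-1,G]$ and thus rises by at most $2(G+1)\varphi(r)$.

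Against an opponent who errs with probability $e\le1/(2G+3)$, the gain is therefore at most
$$\varphi(r)\big[2e(G+1)-(1-e)\big]\le0.$$
This proves both equilibrium claims. If some $\pi$ weakly dominated $\pi^\circ$, strictly against $\pi'$, it would be a profitable deviation against $(1-e)\pi^\circ+e\pi'$ for $e=1/(2G+3)$. So $\pi^\circ$ is undominated. ∎

**Proof of Proposition 2.** Choose $g=(g_1,g_2)\colon[0,1)\to A$ with $g(Z)\sim x$. Let $p_i$ be $i$'s minimax strategy against her opponent. The *reference policy* $\pi_i^*$ plays $g_i(y-\lfloor y\rfloor)$ on $[0,2)$ and $p_i$ elsewhere. A policy *accepts* if it agrees with $\pi_i^*$ on $[1,2)$.

Set $d=0$ if both policies or neither are reference policies. If exactly one is, set $d=1$ if the other accepts and $d=2$ if it does not. In Example 1 with $x=(C,C)$ the two reference policies coincide, so $d$ is symmetric and vanishes on copies.

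A non-accepting policy is weakly dominated by an accepting non-reference policy with the same values on $[0,1)$. The two do equally well against non-reference policies. Against the reference policy, the first gets at most $m_i(u)$ and the second gets $u_i(x)$.

Hence all undominated policies accept, and $\pi_i^*$ earns $u_i(x)$ against each of them. Every equilibrium in undominated policies thus pays each $i$ at least $u_i(x)$. Pareto optimality gives equality.

Finally, $(\pi_1^*,\pi_2^*)$ is an equilibrium. Each $\pi_i^*$ is undominated, because it is the unique best response to an accepting non-reference policy that plays $p_{-i}$ on $[0,1)$. ∎

## Appendix B. Proof of Theorem 3

Label the actions $2,\dots,|A_1|+1$. Call $\pi$ a *mirror* if $\pi(a)=a$ for all $a\in A_1$, both $\pi(0)$ and $\pi(1)$ are pure, and $\pi(-1)=2$. The last condition is only a flag. Assign to each policy a symmetric distribution $\mu_\pi$ on $A_1\times A_1$.

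- For a mirror, $\mu_\pi$ is the pair $(\pi(0),\pi(1))$ in uniformly random order.
- For a non-mirror whose set of fixed points in $A_1$ is $\{a,a'\}$, possibly with $a=a'$, it is $(a,a')$ in uniformly random order.
- For any other policy, $\mu_\pi=\sigma\otimes\sigma$. Here $\sigma$ is the stationary distribution of the Markov chain $a\mapsto\pi(a)$ obtained as the Cesàro limit from the uniform distribution.

If neither policy is a mirror, or both are mirrors that agree at $0$ and $1$, send $(0,1)$ in uniformly random order. For any other two mirrors, draw the signals from $\frac12(\mu_{\pi_1}+\mu_{\pi_2})$. If exactly one policy is a non-mirror $\pi$, draw them from $\mu_\pi$.

This diff function is symmetric. It is minimized by copies, because copies receive a uniform signal in $\{0,1\}$, while every other pair receives either the same or signals of at least $2$.

A non-mirror $\pi$ and a mirror play the outcome $\mu_\pi$. In the third case this holds because the signals are independent and $\sigma$ is stationary. Two mirrors play $\frac12(\mu_{\pi_1}+\mu_{\pi_2})$. Put $v(\pi)=u_1(\mu_\pi)=u_2(\mu_\pi)\le v^*$, and let $(a,a')$ attain $v^*$.

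Suppose $v(\pi)<v^*$. If $\pi$ is a mirror, change $(\pi(0),\pi(1))$ to $(a,a')$. Otherwise, replace it by a non-mirror with the same values at $0$ and $1$ and with fixed points $\{a,a'\}$. In both cases the payoff is unchanged against non-mirrors and strictly higher against mirrors.

So every undominated policy has $v(\pi)=v^*$, and a mirror with $v=v^*$ earns $v^*$ against all of them. In an equilibrium in undominated policies, both players therefore get at least $v^*$. Their payoffs sum to at most $2v^*$, so both get exactly $v^*$.

For existence, note that payoffs depend on a mirror only through $v(\pi)$, and on a non-mirror only through $(\pi(0),\pi(1),v(\pi))$. The dependence is affine in each of these quantities. Let $v_*=\min_a\frac12(u_1(a)+u_2(a))$. Choose a finite set $\mathcal P$ with one mirror for each $v\in\{v_*,v^*\}$, and one non-mirror for each such $v$ and each pure pair $(\pi(0),\pi(1))$. Every policy is payoff-equivalent, for both players, to a mixture over $\mathcal P$.

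The finite game on $\mathcal P$ has a trembling-hand perfect equilibrium (Selten, 1975). This is a Nash equilibrium of the whole meta game. Each policy in its support is a best response to a full-support mixture over $\mathcal P$, and is therefore undominated. ∎

## Appendix C. Proofs for Section 5

### C.1 Proof of Lemma 6

Write $q=\gamma/16$, and note that $q,\rho,\beta\le1/16$. Principal $i$'s intended policy matters only when she does not err, which has probability at least $15/16$. We condition on this event. It suffices to show a conditional gain of at least $4\gamma/(15M)$.

**The pick.** Changing $t_i$ matters in only two events. The first is the audit mode, where the expected loss is at most $\beta$.

The second is a gift to $i$ in a slot where all others pass. Whatever the others intend, each passes with probability at least $\epsilon/4$, independently. So this event has probability at least $(\rho/n)(\epsilon/4)^{n-1}$. In it, the correct pick earns $u_i(t_i^*)$, and another item earns at least $\xi$ less by (R1). With the pick $\bot$, the voting rule makes the others play $\omega_{-i}$ independently of $i$'s action. This also earns at least $\xi$ less.

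By (1), the gain is at least
$$\frac{\rho\,\xi}{n}\Big(\frac\epsilon4\Big)^{n-1}-\beta\ \ge\ \beta\ \ge\ \frac1M .$$

**The guess.** Now all intended picks are correct. The guess enters only (2). Let $c=u_i(t_i^*)-u_i(\omega)$, which is at least $\xi$ by (R1).

If nobody errs, the picks are $t^*$, and the correction raises the value to $i$ of the first term in the bracket by $c/(2n)$. Otherwise it lowers that value by at most $c/(2n)$. The value of the second term changes by at most $\xi/(4n)$. If some pick is $\bot$, nothing changes. The gain is thus at least
$$\frac\beta N\Big[(1-2q)\frac c{2n}-\frac\xi{4n}\Big]\ \ge\ \frac{\beta\xi}{8nN}\ \ge\ \frac1M .$$

**The vote in slot $\ell$.** Now all intended picks, guesses and earlier votes are correct. The correction raises $\tau_i$ from $\ell$ to a larger value.

We first show that this never lowers $u_i(x^{\mathrm{aud}})$, whatever the other codes are. Only $F$ can change in (2).

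- If $i\notin F$, then $F$ stays the same.
- If $F=\{i\}$, then $u_i(\bar t_F)$ was already maximal, by (R1).
- If $i\in F$ and $|F|\ge2$, then $F$ becomes $F\setminus\{i\}$, which removes a maximal term from the average.

In each case $u_i(\bar t_F)$ does not rise, as required. When (2) is not used, the vote matters only if slot $\ell$ is drawn. So against *arbitrary* codes, the correction loses at most $1/M$.

Suppose now that nobody errs. There are two cases.

*Case A: another player's vote in slot $\ell$ is also incorrect.* Then $i\in F$ and $|F|\ge2$. By (R1) and (R2), every other player's pick is worth at least $\xi$ less to $i$ than her own. Removing $i$ from $F$ therefore lowers $u_i(\bar t_F)$ by at least $\xi/n$. The gain from audits is at least
$$\frac{\beta}{N}\cdot\frac{\xi}{4n}\cdot\frac\xi n\ \ge\ \frac2M,$$
so the net gain is at least $1/M$.

*Case B: all other votes in slot $\ell$ are correct.* Consider the ordinary mode in slot $\ell$. Before the correction, the others play $p^{t^*,i}$ independently of $i$'s action. After it, the outcome is $x^{t^*}$. By (R3), $i$ gains at least $\gamma/2$. In the gift mode she loses at most $1$, and in audits she loses nothing. The net gain is at least
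$$\frac1M\Big[(1-\beta-\rho)\frac\gamma2-\rho\Big]\ \ge\ \frac{3\gamma}{8M}.$$

Averaging over the others' errors, the gain is at least
$$(1-q)\frac{3\gamma}{8M}-\frac qM\ \ge\ \frac{37\gamma}{128M}\ >\ \frac{4\gamma}{15M}.\qquad∎$$

### C.2 Proof of Lemma 7

Let $\kappa=\gamma/(2N)$. For $u\in\mathcal U$ and any $a_i$, some $a_{-i}$ satisfies $u_i(a_i,a_{-i})\le m_i(u)\le1-\gamma$. Hence
$$u_i(\omega)\le\max_{a_i}u_i(a_i,\omega_{-i})\le1-2\kappa. \tag{3}$$

For a normalized $v\colon A\to[0,1]$, let $\hat v$ be the Euclidean unit vector in the direction of $v-v(\omega)\mathbf 1$. The map $v\mapsto\hat v$ is a continuous injection on the compact set of normalized functions, so its inverse is uniformly continuous. Let $a(v)$ be the point mass on a maximizer of $v$, and define the outcome
$$L(v)=(1-\kappa)\,a(v)+\kappa\,(\omega+\hat v/N).$$
For normalized $w$ we have $\|w-w(\omega)\mathbf 1\|_2\ge\frac12$ and $1-\langle\hat w,\hat v\rangle=\frac12\|\hat w-\hat v\|_2^2$. Therefore
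$$w(L(w))\ge1-\kappa,\qquad w(L(w))-w(L(v))\ge\frac\kappa{4N}\|\hat w-\hat v\|_2^2. \tag{4}$$

**Finite $\mathcal U$.** Let $T$ list $L(v)$ for all utility functions $v$ occurring in $\mathcal U$. For $u\in\mathcal U$, let the plan at $(L(u_1),\dots,L(u_n))$ consist of $f(u)$ and minimax punishments for $u$. Other plans are arbitrary. By (3) and (4), every $u\in\mathcal U$ is resolved with
$$\xi=\min\Big\{\kappa,\ \frac\kappa{4N}\min_{v\ne w}\|\hat w-\hat v\|_2^2\Big\}, \tag{5}$$
where $v$ and $w$ range over those utility functions.

**General $\mathcal U$.** Let $\delta'=\min\{\delta/2,\zeta/3,\gamma/8\}$. Choose $\eta\in(0,\kappa/6]$ so small that $\|\hat w-\hat v\|_2^2\le16N\eta/\kappa$ implies $\|w-v\|_\infty\le\delta'$. Let $v_1,\dots,v_J$ be an $\eta$-net of the normalized functions in the sup norm. Put $H=\lceil2nJ^2/\delta\rceil$ and $\lambda=\eta/(JH)$. Menu $h\in\{1,\dots,H\}$ lists the outcomes
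$$z_j^h=\omega+e^{-jh\lambda}\big(L(v_j)-\omega\big),\qquad j=1,\dots,J.$$
For every normalized $w$, we have $|w(z_j^h)-w(L(v_j))|\le jh\lambda\le\eta$.

To define the plan for items $(j_1,\dots,j_n)$, fix a game $u'\in\mathcal U$ with $\|u_i'-v_{j_i}\|_\infty\le\delta'$ for all $i$. Use $f(u')$ and minimax punishments for $u'$. If there is no such game, use any plan.

Fix $u\in\mathcal U$ and $w=u_i$. If $v_l$ is within $\eta$ of $w$, then by (4),
$$w(L(v_l))\ge v_l(L(v_l))-\eta\ge v_l(L(w))-\eta\ge w(L(w))-2\eta.$$
So in every menu, a best item $z_j^h$ for $w$ satisfies
$$w(z_j^h)\ge w(L(w))-3\eta\ge1-\tfrac32\kappa,\qquad w(L(v_j))\ge w(L(w))-4\eta. \tag{6}$$
By (4) and the choice of $\eta$, the second inequality gives $\|v_j-u_i\|_\infty\le\delta'$.

Since $2\delta'<\zeta$, different players have different best items, which is (R2). The plan for these items comes from a game $u'$ with $\|u'-u\|_\infty\le2\delta'\le\delta$, since $u$ itself was a candidate. Its margin under $u$ is at least $\gamma-4\delta'\ge\gamma/2$, which is (R3). By (3) and (6), a best item exceeds both $\max_{a_i}u_i(a_i,\omega_{-i})$ and $u_i(\omega)$ by at least $\kappa/2$.

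It remains to exclude near-ties. Let $c_j=w(L(v_j))-w(\omega)$, so that $w(z_j^h)-w(\omega)=e^{-jh\lambda}c_j$. For $j\ne l$ with $c_j,c_l>0$, the logarithm of the ratio of these excesses is
$$\ln(c_j/c_l)-(j-l)h\lambda.$$
It lies in $(-\lambda/2,\lambda/2)$ for at most one $h$. Discard these values of $h$ for all players and pairs. This removes at most $nJ^2\le\delta H/2$ menus.

In each remaining menu, the best item has excess at least $\kappa/2$, and every other item has at most $e^{-\lambda/2}$ times that excess. Thus (R1) holds with $\xi=\frac\kappa2(1-e^{-\lambda/2})$, which does not depend on $u$. ∎

### C.3 Proof of Theorem 4

Payoffs depend only on finitely many possible codes and, multilinearly, on the fallbacks. The meta game is therefore equivalent to a finite game, so best responses and mixed Nash equilibria exist.

The payoff $W_i$ is the average of the payoffs for the $H$ menus, and the fields of one menu affect only that menu's term. Lemma 6 thus applies to every menu that resolves $u$, with gain
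$$g=\frac{\gamma}{4MH}.$$
By induction on $k$, every policy that survives $k$ rounds has its first $k$ fields correct for each such menu. After $M+2$ rounds, every surviving profile is settled.

Consider a settled profile when nobody errs. For a resolving menu, all votes are unanimous and no gift is made, so the outcome is $(1-\beta)x^{t^*}+\beta x^{\mathrm{aud}}$. The other menus have total weight at most $\delta/2$, and $\beta\le\delta/2$. The overall outcome is therefore within $\delta$ of the average of $x^{t^*}$ over the resolving menus. Part 1 follows from Lemma 7.

For part 2, take $H=1$. A fully correct policy is never sent the signal $0$, so its fallback is irrelevant. All settled profiles therefore have the same outcome and payoffs, and the outcome is within $\beta$ of $f(u)$. Against fully correct opponents, any other policy is strictly improved by correcting its fields in order. So every settled profile is a Nash equilibrium. ∎

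### C.4 Proof of Corollary 5

Let $\mathcal U$ consist of the normalized games with $\|u_i-u_j\|_\infty\ge\zeta$ for $i\ne j$ in which some outcome gives every $i$ at least $m_i(u)+\theta/2$. This set is compact. Let $f(u)$ maximize $\prod_i\max\{u_i(x)-m_i(u),0\}$.

The maximizing vector $b^*$ of gains over $m(u)$ is unique, by strict concavity of the logarithm. By Berge's maximum theorem it is continuous in $u$, hence uniformly continuous on $\mathcal U$. The first-order condition gives $\sum_ib_i/b_i^*\le n$ for every feasible vector of gains $b$. Choosing $b$ with all $b_i\ge\theta/2$ yields $b_i^*\ge\theta/(2n)$.

Apply Theorem 4 with $\gamma=\theta/(2n)$. By uniform continuity, $\delta$ can be chosen so that, for every $u\in\mathcal U$, all surviving profiles play outcomes with payoffs within $\theta/2$ of $u(f(u))$. Errors change payoffs by at most $\theta/(32n)$. Since $f(u)$ is Pareto-optimal, both claims follow for $u\in\mathcal U$.

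For a game outside $\mathcal U$, every correlated equilibrium pays each $i$ at least $m_i(u)-\theta/(32n)$. An outcome that improved all payoffs by $\theta$ would place the game in $\mathcal U$, so there is none. ∎

## Appendix D. Proof of Theorem 8

Fix a menu that resolves $u$, and let $g=\gamma/(4MH)$.

**Best responses.** Suppose the opponents' first $k-1$ fields are correct. Then a best response has its first $k$ fields correct, since otherwise Lemma 6 would improve it at its first incorrect field. By induction, everyone's first $k$ fields are correct from the end of round $k$ on.

**Gradient ascent.** Suppose that from some step on, everyone's first $k-1$ fields are correct with probability $1$. Let $p$ be a principal's vector for field $k$, and let $*$ denote the correct value. The partial derivative $\nabla_z$ is her expected payoff conditional on the value $z$. By Lemma 6, $\nabla_*\ge\nabla_z+g$ for all $z\ne*$.

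The projected update has the form $p_z'=\max\{p_z+\alpha\nabla_z-\chi,\,0\}$ for some scalar $\chi$. We claim that
$$p_*'\ge\min\{1,\ p_*+\alpha g/2\}.$$
Suppose not. Then $\alpha\nabla_*-\chi<\alpha g/2$, so $\alpha\nabla_z-\chi<-\alpha g/2$ for all $z\ne*$. Thus no incorrect coordinate rises. Since $p_*'<1$, some incorrect coordinate stays positive, and it falls by more than $\alpha g/2$. But $p_*$ rises by less than $\alpha g/2$, which contradicts $\sum_zp_z'=\sum_zp_z$.

Hence $p_*$ reaches $1$ within $\lceil2/(\alpha g)\rceil$ steps and stays there. Induction over the $M+2$ fields gives the stated bound.

**Integer payoffs.** The class is finite, so we can take $H=1$ and $\xi$ as in (5). Each $\hat v$ is the direction of an integer vector with entries of absolute value at most $NB$, hence with squared length at most $N^3B^2$. Two such vectors that are not collinear have Gram determinant at least $1$, so the squared sine of their angle is at least $N^{-6}B^{-4}$.

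It follows that $\|\hat w-\hat v\|_2^2\ge N^{-6}B^{-4}$ whenever $v\ne w$. This is immediate when the directions are opposite. Thus $\xi\ge\gamma/(8N^8B^4)$. Since $n\le N$, the polynomial bound on $M$ follows from (1). ∎
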